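\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cW{\mathcal{W}}
\def\bP{\mathbf{P}}
\def\bW{\mathbf{W}}
\def\bR{\mathbb{R}}
\def\bQ{\mathbb{Q}}
\def\bN{\mathbb{N}}
\def\fc{\mathfrak{c}}
\def\cov{\operatorname{cov}(\mathcal{N})}
\def\non{\operatorname{non}(\mathcal{N})}

\begin{document}

\title[Strong Markov property and right semigroups]{On the equivalence of the strong Markov property and the right hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper asks whether the transition function of a right continuous strong Markov process on a Radon space must be a right semigroup. Salisbury gave a counterexample in 1987 under the continuum hypothesis. We show that the question is independent of ZFC. In the random real model the answer is affirmative: the canonical realization always becomes a right process after a set of paths of inner measure zero is discarded. The question remains independent for analytically measurable semigroups on Lusin spaces. Two related questions are decided outright. We construct in ZFC a right semigroup on $\bR^4$, differing from the Brownian one only on a universally null set, whose canonical realization is not a right process and which has an excessive function that is not nearly Borel.
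\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{LR23}, Li and R\"ockner determined when a set of potential zero can be deleted from the state space of a right process. Continuing the work of Beznea, C\^impean and R\"ockner \cite{BCR22}, they showed that this is possible exactly when the paths avoiding the set have full \emph{outer} measure. Their criterion applies to universally measurable sets, whose hitting times need not be random variables.

The aim of this article is to apply that idea to the axioms of right processes themselves. The first of Meyer's \emph{hypoth\`eses droites}, (HD1), asks for a right continuous realization of the transition function $(P_t)$. The second, (HD2), asks that excessive functions be almost surely right continuous along the paths. Meyer also required excessive functions to be nearly Borel, a condition dropped in the books of Getoor \cite{Ge75} and Sharpe \cite{Sh88}. Hypothesis (HD2) is the accepted substitute for the strong Markov property, which it implies. Three questions arise:
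\begin{itemize}
\item[(1)] If $(P_t)$ has a right continuous strong Markov realization, does it have one satisfying (HD2)? That is, is it a right semigroup?
\item[(2)] Does the canonical realization of a right semigroup, on the space of all right continuous paths, satisfy (HD2)?
\item[(3)] Are the excessive functions of a right process nearly Borel?
\end{itemize}

Some comments on measurability are in order. For Borel semigroups on Lusin spaces all three answers are classically affirmative; see \cite{Ge75}. The general theory, however, is built on universally measurable semigroups, because killing and time change do not preserve Borel measurability. In this setting Salisbury \cite{Sa87} used the continuum hypothesis (CH) to produce a strong Markov process that is not a right process. He constructed two universally measurable sets, described in \cite[\S3]{LR23}. The first has only polar Borel subsets but meets every non-constant continuous path. The second is avoided by a set of Brownian paths of full outer measure but lies in no Borel polar set. Under CH these sets answer all three questions in the negative. As far as we know, it has remained open whether any of these answers is a theorem of ZFC.

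We settle all three questions. \emph{Question (1) is independent of ZFC} (Corollary~\ref{COR-IND}). The main step is Theorem~\ref{THM-MAIN}: in the random real model, every strong Markov semigroup on every Radon space is a right semigroup. To prove it, we lift the process to the graph of its resolvent in a compact space and treat the complement of that graph as the set to be deleted. The strong Markov property makes every Borel subset of this complement polar. By a theorem of Larson, Neeman and Shelah \cite{LNS10}, in the random real model the complement is a union of $\aleph_1$ Borel sets, which is too few to intercept almost all paths. The paths that stay on the graph therefore have full outer measure, and they carry a right process. In the opposite direction, Theorem~\ref{THM-NEG} weakens CH in Salisbury's result to the existence of a universally null set of cardinality $\fc=2^{\aleph_0}$.

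The other two questions behave differently. \emph{The answers to (2) and (3) are negative in ZFC} (Theorem~\ref{THM-ZFC}). The examples are Brownian motions in $\bR^d$, $d\geq4$, in which the points of a universally null set have been made traps. Thus a set like Salisbury's second one can be built without additional axioms, whereas his first one cannot (Remark~\ref{RM-SAL}). The terminology and the results that we quote are collected in Appendices~\ref{APPA} and~\ref{APPB}.

\section{Restriction of a Markov process to its regular paths}

Let $E$ be a Radon space, embedded as a universally measurable subset of a compact metric space $\hat E$. Let $(P_t)$ be a normal Markov transition function on $(E,\cE^u)$ satisfying (HD1), with resolvent $(U^\alpha)$ and canonical realization
\[
X=(\Omega,\cF^u,\cF^u_t,X_t,\theta_t,\bP^x).
\]
Everything in this section is proved in ZFC.

Choose a countable uniformly dense subset $\mathcal C$ of $\{f\in C_d(E):0\leq f\leq1\}$. Enumerate the pairs $(\alpha,f)$, with $\alpha>0$ rational and $f\in\mathcal C$, as $(\alpha_n,f_n)_{n\in\bN}$. Put
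\[
g_n:=\alpha_nU^{\alpha_n}f_n,\qquad g:=(g_n)_{n\in\bN}:E\to[0,1]^{\bN},\qquad M:=\hat E\times[0,1]^{\bN}.
\]

\begin{definition}\label{DEF-REG}
\begin{itemize}
\item[(1)] A path $\omega\in\Omega$ is \emph{regular} if $t\mapsto g(\omega(t))$ is right continuous. The set of regular paths is denoted by $\Omega_0$.
\item[(2)] The \emph{defect set} of $(P_t)$ is $D:=M\setminus\{(x,g(x)):x\in E\}$.
\end{itemize}
\end{definition}

\begin{remark}\label{RM-UM}
The defect set is universally measurable in the compact metrizable space $M$. Indeed, extend $g$ by zero to $\hat E$. Preimages of universally measurable sets under the projection $M\to\hat E$ are universally measurable. Hence so are both sets in
\begin{equation}\label{eq:D}
D=\{(x,y):x\notin E\}\cup\{(x,y):g(x)\neq y\}.
\end{equation}
\end{remark}

The following criterion is the counterpart of \cite[Theorem~2.4]{LR23} for (HD2). Restriction to a set of paths of full outer measure goes back to Doob \cite{Do37}; see also \cite[(12.30)]{Sh88}. The passage from potentials to excessive functions is standard (cf.\ \cite[\S7]{Sh88}), and we include it for completeness.

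\begin{theorem}\label{THM-CRIT}
The transition function $(P_t)$ is a right semigroup if and only if $\Omega_0$ has full $\bP^x$-outer measure for every $x\in E$. In this case the restriction of $X$ to $\Omega_0$ is a realization of $(P_t)$ satisfying (HD2).
\end{theorem}

\begin{proof}
We begin with the necessity. Let $X'$ be a realization satisfying (HD2), and let $\Phi$ send each of its sample points to the corresponding path in $\Omega$. When $X'$ starts at $x$, the law of $\Phi$ is $\bP^x$. Each $g_n$ is $\alpha_n$-excessive, so $\Phi\in\Omega_0$ almost surely. Hence every set in $\cF^u$ containing $\Omega_0$ has $\bP^x$-measure one.

For the sufficiency, let $\mu$ be an initial law. If $\Omega_0\subset\Gamma\in\cF^u$, then $\bP^\mu(\Gamma)=\int\bP^x(\Gamma)\mu(dx)=1$. Therefore
\[
\bP_0^\mu(\Gamma\cap\Omega_0):=\bP^\mu(\Gamma),\qquad\Gamma\in\cF^u,
\]
is a well-defined probability measure on the trace of $\cF^u$. We have $\theta_t\Omega_0\subset\Omega_0$, and restriction to $\Omega_0$ preserves the expectation of every bounded $\cF^u$-measurable function. So the restricted system is a realization of $(P_t)$. We verify (HD2) for it in three steps. Fix $\mu$, and call a function $h$ \emph{good} if $t\mapsto h(X_t)$ is $\bP_0^\mu$-a.s.\ right continuous.

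First, $U^\alpha f$ is good for all $\alpha>0$ and $f\in C_d(E)$. For the pairs $(\alpha_n,f_n)$ this is the definition of $\Omega_0$. The general case follows by linearity and uniform approximation, since
\[
\|U^\alpha f-U^\beta f\|_\infty\leq\frac{|\alpha-\beta|}{\alpha\beta}\|f\|_\infty .
\]

Second, $U^\alpha f$ is good for all $\alpha>0$ and $f\in b\cE^u$. For bounded $f\geq0$, the process $e^{-\alpha t}U^\alpha f(X_t)$ is a supermartingale. By (A4), the vector space $\{f\in b\cE:U^\alpha f\text{ is good}\}$ is closed under bounded increasing limits of non-negative functions. It is also uniformly closed and contains the algebra $C_d(E)$, so it equals $b\cE$ by the monotone class theorem. Given $f\in b\cE^u$, choose $f',f''\in b\cE$ with $f'\leq f\leq f''$ and $\mu U^\alpha(f''-f')=0$. The non-negative supermartingale $e^{-\alpha t}U^\alpha(f''-f')(X_t)$ is a.s.\ right continuous and has mean zero, so it a.s.\ vanishes identically. Thus $U^\alpha f(X_t)$ and $U^\alpha f'(X_t)$ are indistinguishable.

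Finally, let $h$ be $\alpha$-excessive and put
\[
h_n:=nU^{\alpha+n}(h\wedge n)=\int_0^\infty e^{-u}\,e^{-\alpha u/n}P_{u/n}(h\wedge n)\,du .
\]
These functions are good by the second step, and they satisfy $e^{-\alpha t}P_th_n\leq h_n$. Since $t\mapsto e^{-\alpha t}P_t(h\wedge k)$ is decreasing for every $k$, the integrand increases with $n$, and $h_n\uparrow h$. Applying (A4) to the supermartingales $e^{-\alpha t}(h_n\wedge k)(X_t)$, we see that $h\wedge k$ is good for every $k$. Hence $h$ is good.
\end{proof}

\section{Strong Markov semigroups under a covering hypothesis}

The purpose of this section is to deduce the criterion of Theorem~\ref{THM-CRIT} from the strong Markov property. We keep the notation of the previous section. For a realization of $(P_t)$ and $x\in E$, let $(\cF^x_t)$ be the right continuous, $\bP^x$-complete augmentation of its natural filtration.

\begin{definition}\label{DEF-SM}
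A realization is \emph{strong Markov} if
\begin{equation}\label{eq:SM}
\bP^x\{f(X_{T+s})\mid\cF^x_T\}=P_sf(X_T)\quad\text{a.s. on }\{T<\infty\}
\end{equation}
for all $x\in E$, $s\geq0$, $f\in b\cE$ and all $(\cF^x_t)$-stopping times $T$. If such a realization exists, $(P_t)$ is called a \emph{strong Markov semigroup}.
\end{definition}

\begin{remark}
It suffices to test \eqref{eq:SM} on stopping times of the uncompleted filtration $(\cF^0_{t+})$, and for those it can be integrated in $x$. The definition therefore agrees with the usual one, stated for all initial laws. In particular, every right semigroup is strong Markov; see \cite[\S\S6--7]{Sh88}.
\end{remark}

\subsection{Borel subsets of the defect set}

The two lemmas below are theorems of ZFC. The first shows that a strong Markov process, suitably lifted to $M$, misses every Borel subset of $D$.

\begin{lemma}\label{LM-LIFT}
Let $X'$ be a strong Markov realization of $(P_t)$, started at $x\in E$. There is a right continuous process $Y$ in $[0,1]^{\bN}$ such that $V_t:=(X'_t,Y_t)$ has the following property: for every Borel set $B\subset D$, almost surely $V_t\notin B$ for all $t\geq0$.
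\end{lemma}

\begin{proof}
Write $\bP$ for the underlying probability measure, and put
\[
I^n_t:=\alpha_n\int_0^te^{-\alpha_ns}f_n(X'_s)\,ds,\qquad0\leq t\leq\infty .
\]
Let $m^n_t$ be a version of the martingale $\bP\{I^n_\infty\mid\cF^x_t\}$ all of whose paths are right continuous. Define $Y=(Y^n)_{n\in\bN}$ by
\[
Y^n_t:=\big(0\vee e^{\alpha_nt}(m^n_t-I^n_t)\big)\wedge1 .
\]
For a bounded stopping time $T$, optional sampling and \eqref{eq:SM} give
\[
e^{\alpha_nT}(m^n_T-I^n_T)=\bP\Big\{\alpha_n\int_0^\infty e^{-\alpha_ns}f_n(X'_{T+s})\,ds\;\Big|\;\cF^x_T\Big\}=g_n(X'_T)\quad\text{a.s.}
\]
Fubini's theorem applies here because $P_sf_n(X'_T)$ is right continuous in $s$ and $\cF^x_T$-measurable for each $s$. Thus $Y_T=g(X'_T)$ a.s. Applying this to $T\wedge k$, $k\geq1$, we obtain for every stopping time $T$ that
\begin{equation}\label{eq:graph}
V_T\notin D\quad\text{a.s. on }\{T<\infty\}.
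\end{equation}

The process $V$ is adapted and right continuous, so $\{(t,\omega):V_t(\omega)\in B\}$ is optional. If this set were not evanescent, the section theorem (A3) would provide a stopping time $T$ with $\bP(T<\infty,\ V_T\in B)>0$. This contradicts \eqref{eq:graph}.
\end{proof}

The second lemma passes from single Borel sets to uncountable unions. Recall that $\cov$ is the least number of Lebesgue null sets that cover $\bR$.

\begin{lemma}\label{LM-AVOID}
Let $V$ be a right continuous process in a compact metric space $M$, and let $\lambda$ be the law of $(V_q)_{q\in\bQ^+}$ on $M^{\bQ^+}$. Let $S=\bigcup_{i\in I}B_i$, where $|I|<\cov$ and each $B_i\subset M$ is a Borel set that $V$ almost surely never visits. Then for every Borel set $A\subset M^{\bQ^+}$ with $\lambda(A)>0$ there is a right continuous map $v:[0,\infty)\to M\setminus S$ with $(v(q))_{q\in\bQ^+}\in A$.
\end{lemma}

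\begin{proof}
For $w\in M^{\bQ^+}$ and $t\geq0$, let $e(t,w)$ be the limit of $w(q)$ as $q\to t$ through rationals $q>t$, whenever this limit exists. By the Cauchy criterion the domain of $e$ is Borel, and $e$ is a Borel map on it. Let $W$ be the set of those $w$ for which $e(t,w)$ exists for all real $t\geq0$ and equals $w(t)$ for rational $t$. Then $W$ consists exactly of the restrictions to $\bQ^+$ of right continuous paths, and the path belonging to $w$ is $e(\cdot,w)$.

The set $W$ is coanalytic, hence $\lambda$-measurable. Every Borel set containing $W$ has measure one, so $\lambda(W)=1$. Choose a Borel set $A_1\subset A\cap W$ with $\lambda(A_1)>0$, and put
\[
\Lambda_i:=\{w\in A_1:e(t,w)\in B_i\text{ for some }t\geq0\}.
\]
Each $\Lambda_i$ is analytic, hence $\lambda$-measurable. If it contained a Borel set of positive measure, then $V$ would visit $B_i$ with positive probability. So $\lambda(\Lambda_i)=0$. By (B1) there is $w\in A_1\setminus\bigcup_{i\in I}\Lambda_i$, and $v:=e(\cdot,w)$ is the required path.
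\end{proof}

\subsection{Removal of the defect set}

We now introduce the set-theoretic assumption.

\begin{hypothesis}[C]
Every universally measurable subset of a Polish space is a union of fewer than $\cov$ Borel sets.
\end{hypothesis}

\begin{remark}
By the theorem of Larson, Neeman and Shelah quoted in (B2), hypothesis (C) holds in the random real model. It is therefore consistent with ZFC, provided ZFC is consistent. Zoble \cite{Zo26} has recently used the same properties of that model to obtain measurable uniformizations of universally measurable relations, by a covering argument akin to the last step of Lemma~\ref{LM-AVOID}.
\end{remark}

We can now prove the main result of the paper.

\begin{theorem}\label{THM-MAIN}
Let $(P_t)$ be a strong Markov semigroup on a Radon space. If its defect set is a union of fewer than $\cov$ Borel sets, then $(P_t)$ is a right semigroup, and the restriction of its canonical realization to $\Omega_0$ satisfies (HD2).

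In particular, under (C) the strong Markov semigroups on Radon spaces are exactly the right semigroups.
\end{theorem}

\begin{proof}
Fix $x\in E$. By Theorem~\ref{THM-CRIT} and (A1), it suffices to show that $\Omega_0$ meets every $\Gamma\in\cF^0$ with $\bP^x(\Gamma)>0$. Again by (A1), there is a Borel set $A'\subset\hat E^{\bQ^+}$ with
\[
\Gamma=\{\omega\in\Omega:(\omega(q))_{q\in\bQ^+}\in A'\}.
\]
Let $A\subset M^{\bQ^+}$ be the preimage of $A'$ under the coordinatewise projection.

Take a strong Markov realization $X'$ started at $x$, and let $V=(X',Y)$ be its lift from Lemma~\ref{LM-LIFT}. Since $X'$ and $X$ have the same finite dimensional distributions, $(V_q)_{q\in\bQ^+}$ belongs to $A$ with probability $\bP^x(\Gamma)>0$. By assumption $D$ is a union of fewer than $\cov$ Borel sets, and by Lemma~\ref{LM-LIFT} each of them is almost surely not visited by $V$. Lemma~\ref{LM-AVOID} therefore yields a right continuous path $v=(\omega,\eta)$ in $M\setminus D$ with $(\omega(q))_{q\in\bQ^+}\in A'$.

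Because $v$ avoids $D$, we have $\omega(t)\in E$ and $\eta(t)=g(\omega(t))$ for every $t\geq0$. Both $\omega$ and $\eta$ are right continuous. Hence $\omega\in\Omega_0\cap\Gamma$, as required. The last assertion follows from Remark~\ref{RM-UM}.
\end{proof}

A weaker assumption suffices for the semigroups produced by measurable selection from analytic sets. Call $(P_t)$ \emph{analytically measurable} if $P_tf$ is measurable with respect to the $\sigma$-algebra generated by the analytic sets, for all $t\geq0$ and $f\in b\cE$.

\begin{corollary}\label{COR-AN}
If $\cov>\aleph_1$, then every analytically measurable strong Markov semigroup on a Lusin space is a right semigroup.
\end{corollary}

\begin{proof}
Here $E$ is Borel in $\hat E$. The function $t\mapsto P_tf_n(x)$ is bounded and right continuous, so $g_n$ is a pointwise limit of Riemann sums and is analytically measurable. By \eqref{eq:D}, the set $D$ lies in the $\sigma$-algebra generated by the analytic subsets of $M$. By (B5) it is a union of $\aleph_1$ Borel sets, and Theorem~\ref{THM-MAIN} applies.
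\end{proof}

\section{Modification of Brownian motion on a negligible set}

In this section $E=\bR^d$ with $d\geq2$, and $(Q_t)$ is the Brownian semigroup. Let $\cW$ be the Polish space of continuous paths $b:[0,\infty)\to\bR^d$ with $b(0)=0$, and let $\bW$ be Wiener measure on $\cW$. Polarity always refers to Brownian motion. For a universally measurable set $Z\subset\bR^d$, define
\[
P^Z_t(x,\cdot):=\begin{cases}\delta_x,&x\in Z,\\Q_t(x,\cdot),&x\notin Z,\end{cases}
\qquad
H_Z:=\{b\in\cW:b(t)\in Z\text{ for some }t\geq0\}.
\]
The idea of deriving counterexamples from sets that are visited by paths but not at stopping times is Salisbury's \cite{Sa87}. The next lemma puts it in the form we need.

\begin{lemma}\label{LM-TRAP}
Let $Z\subset\bR^d\setminus\{0\}$ be a universally measurable set whose Borel subsets are all polar.
\begin{itemize}
\item[(1)] $(P^Z_t)$ is a strong Markov semigroup with a continuous realization, and $1_Z$ is excessive.
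\item[(2)] If $\{b:x+b(t)\notin Z,\ \forall t\geq0\}$ has full $\bW$-outer measure for every $x\notin Z$, then $(P^Z_t)$ is a right semigroup.
\item[(3)] If $(P^Z_t)$ is a right semigroup, then $H_Z$ has $\bW$-inner measure zero.
\item[(4)] If $H_Z$ is not $\bW$-null, then the canonical realization of $(P^Z_t)$ fails (HD2), and $1_Z$ is not nearly Borel for any realization.
\end{itemize}
\end{lemma}

\begin{proof}
(1) On the space of continuous paths, let $\bP^x$ be the law of Brownian motion from $x$ if $x\notin Z$, and the unit mass at the constant path if $x\in Z$. For $x\in Z$, \eqref{eq:SM} is trivial. Let $x\notin Z$ and let $T$ be a stopping time. The law of $X_T$ on $\{0<T<\infty\}$ charges no Borel polar set, so it does not charge the universally measurable set $Z$. On $\{T=0\}$ we have $X_T=x$. Hence $P^Z_sf(X_T)=Q_sf(X_T)$ a.s.\ on $\{T<\infty\}$, and \eqref{eq:SM} follows from the strong Markov property of Brownian motion. Constant times $T$ give the semigroup property and the identity $P^Z_t1_Z=1_Z$.

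(2) Outside $Z$, the map $g$ agrees with the corresponding map for $(Q_t)$, which is continuous. So $\Omega_0$ contains all continuous paths avoiding $Z$, as well as all constant paths. Now apply Theorem~\ref{THM-CRIT}.

For the remaining parts, note that any realization $X'$ started at $0$ is right continuous and has Brownian finite dimensional distributions. It is therefore a.s.\ continuous, and its path has law $\bW$. Moreover, a.s.\ $X'_q\notin Z$ for all $q\in\bQ^+$.

(3) If $X'$ satisfies (HD2), then $1_Z(X'_t)$ is a.s.\ right continuous and so vanishes identically. Thus the path of $X'$ lies a.s.\ outside $H_Z$, and every Borel subset of $H_Z$ is $\bW$-null.

(4) Suppose the canonical realization satisfies (HD2). By the same argument and (A1), there is $\Gamma\in\cF^0$ with $\bP^0(\Gamma)=1$ whose paths all avoid $Z$. Then $\Gamma\cap\cW$ is a Borel set of $\bW$-measure one disjoint from $H_Z$, a contradiction.

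Next, suppose that $h'\leq1_Z\leq h''$ are Borel, and that $h'(X'_t)$ and $h''(X'_t)$ are indistinguishable for some realization started at $0$. The Borel set $\{h'>0\}$ is contained in $Z$, so it is a.s.\ never visited. Hence the Borel set $B:=\{h''\geq1\}\supset Z$ is a.s.\ never visited either. The set $H_B$ is analytic, hence $\bW$-measurable, so it is $\bW$-null. This is a contradiction, since $H_Z\subset H_B$.
\end{proof}

Our sets $Z$ will be graphs over universally null sets, a familiar device in measure theory (cf.\ \cite{GR81}). Let $\cW_0$ be the set of paths in $\cW$ whose first coordinate reaches $2$. It is a Borel set of measure one. For $y\in(1,2)$ and $b\in\cW_0$, let $\pi(y,b)$ be the point at which $b$ first meets the hyperplane $\{x_1=y\}$. The map $\pi$ is Borel.

\begin{lemma}\label{LM-GRAPH}
Let $J\subset(1,2)$ be universally null, and let $b_y\in\cW_0$ for $y\in J$. Then
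\begin{equation}\label{eq:Z}
Z:=\{\pi(y,b_y):y\in J\}
\end{equation}
is universally null and satisfies the assumptions of Lemma~\ref{LM-TRAP}. Moreover, $b_y\in H_Z$ for all $y\in J$.
\end{lemma}

\begin{proof}
The first coordinate maps $Z$ bijectively onto $J$. Let $\nu$ be a finite diffuse measure on $\bR^d$, let $\nu_1$ be its first marginal, and let $C$ be the set of atoms of $\nu_1$. The part of $Z$ over $C$ is countable, and $J\setminus C$ is $\nu_1$-null. Hence $Z$ is $\nu$-null. It follows that the Borel subsets of $Z$ are countable, and they are polar because $d\geq2$. The other claims are clear.
\end{proof}

\subsection{Strong Markov semigroups that are not right}

\begin{theorem}\label{THM-NEG}
Suppose there is a universally null set of reals of cardinality $\fc$. Then for each $d\geq2$ there is a universally null set $Z\subset\bR^d$ such that $(P^Z_t)$ is strong Markov but is not a right semigroup. The assumption holds if $\non=\fc$, and in particular under Martin's axiom.

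Under the axiom of constructibility, $Z$ can be chosen coanalytic, so that $(P^Z_t)$ is analytically measurable.
\end{theorem}

\begin{proof}
Move the given set by a homeomorphism to a set $J\subset(1,2)$. Choose a surjection $y\mapsto b_y$ from $J$ onto $\cW_0$, and define $Z$ by \eqref{eq:Z}. Then $H_Z\supset\cW_0$, and the conclusion follows from parts (1) and (3) of Lemma~\ref{LM-TRAP}. For the case $\non=\fc$, see (B3).

Now assume constructibility. By (B6) and the Borel isomorphism theorem, there are a coanalytic universally null set $J\subset(1,2)$ and a Borel map $y\mapsto b_y$ on $(1,2)$ that takes $J$ onto $\cW_0$. Then $Z=\{x:x_1\in J,\ x=\pi(x_1,b_{x_1})\}$ is coanalytic. So $P^Z_tf=1_Zf+1_{Z^c}Q_tf$ is analytically measurable for bounded Borel $f$.
\end{proof}

Combining this with Theorem~\ref{THM-MAIN} and Corollary~\ref{COR-AN} answers the first question.

\begin{corollary}\label{COR-IND}
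If ZFC is consistent, then each of the following statements can be neither proved nor refuted in ZFC:
\begin{itemize}
\item[(i)] Every strong Markov semigroup on a Radon space is a right semigroup.
\item[(ii)] Every analytically measurable strong Markov semigroup on a Lusin space is a right semigroup.
\end{itemize}
Both hold in the random real model, and both fail in the constructible universe. Under Martin's axiom and $\fc>\aleph_1$, statement (i) fails and statement (ii) holds.
\end{corollary}

\begin{remark}\label{RM-SAL}
Assume (C), and let $Z$ be a universally measurable set whose Borel subsets are all polar. It is Lebesgue null, so after a translation $0\notin Z$. By Theorem~\ref{THM-MAIN} and Lemma~\ref{LM-TRAP}, the Brownian paths avoiding $Z$ have full outer measure. Thus $Z$ cannot meet every non-constant continuous path, and the existence of Salisbury's first set is not provable in ZFC. We do not know a purely set-theoretic condition equivalent to statement (i).
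\end{remark}

\subsection{Right semigroups with irregular excessive functions}

We turn to the second and third questions. Let $d\geq4$ and write $R(b):=\{b(t):t>0\}$. We use two classical facts; see \cite[Chapter~9]{MP10}.
\begin{itemize}
\item[(F1)] $R(b)\cap R(b')=\emptyset$ for $\bW\otimes\bW$-almost every pair $(b,b')$.
\item[(F2)] Three-dimensional Brownian motion almost surely has no triple points.
\end{itemize}
Applying (F2) to the coordinates $1,3,4$, we find a Borel set $\cW_1$ of measure one whose paths meet every line parallel to the second axis in at most two points.

\begin{lemma}\label{LM-MISS}
Let $x\in\bR^d$, let $A\subset\cW$ be Borel with $\bW(A)>0$, and let $F\subset\bR^d$ have fewer than $\fc$ points. Then $x+R(b)$ is disjoint from $F$ for some $b\in A\cap\cW_1$.
\end{lemma}

\begin{proof}
Apply Mycielski's theorem (B4) to the normalized restriction of $\bW$ to $A\cap\cW_1$. In view of (F1), it gives $\fc$ paths $b\in A\cap\cW_1$ for which the sets $x+R(b)$ are pairwise disjoint. Each point of $F$ lies in at most one of these sets.
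\end{proof}

\begin{theorem}\label{THM-ZFC}
It is provable in ZFC that for each $d\geq4$ there is a universally null set $Z\subset\bR^d$ with the following properties:
\begin{itemize}
\item[(i)] $(P^Z_t)$ is a right semigroup.
\item[(ii)] Its canonical realization does not satisfy (HD2).
\item[(iii)] The excessive function $1_Z$ is not nearly Borel for any realization.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemmas~\ref{LM-TRAP} and~\ref{LM-GRAPH}, it suffices to find a set $Z$ of the form \eqref{eq:Z} such that
\begin{itemize}
\item[(a)] for every $x\in\bR^d$, every Borel set $A$ with $\bW(A)>0$ contains a path $b$ with $(x+R(b))\cap Z=\emptyset$;
\item[(b)] $\{b_y:y\in J\}$ is not $\bW$-null.
\end{itemize}
By (B3), there is a universally null set $J\subset(1,2)$ of cardinality $\non$. We distinguish two cases.

Suppose first that $\non<\fc$. By (B1), there is a non-null subset of $\cW_0$ of cardinality $\non$. Index it as $\{b_y:y\in J\}$. Then (b) holds, and (a) follows from Lemma~\ref{LM-MISS} with $F=Z$.

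Suppose now that $\non=\fc$. Enumerate $J$ without repetition as $(y_\xi)_{\xi<\fc}$. Enumerate the pairs $(x,A)$ occurring in (a) as $(x_\xi,A_\xi)_{\xi<\fc}$, and the Borel null subsets of $\cW$ as $(L_\xi)_{\xi<\fc}$. We choose by recursion paths $v_\xi\in A_\xi\cap\cW_1$ and $b_{y_\xi}\in\cW_0\setminus L_\xi$, writing
\[
\gamma_\xi:=x_\xi+R(v_\xi),\qquad z_\xi:=\pi(y_\xi,b_{y_\xi}).
\]

At stage $\xi$, first use Lemma~\ref{LM-MISS} to choose $v_\xi$ so that $\gamma_\xi$ contains no $z_\eta$ with $\eta<\xi$. Then consider the analytic set
\[
S_\xi:=\{\pi(y_\xi,b):b\in\cW_0\setminus L_\xi\}\subset\{x_1=y_\xi\}.
\]
It has full measure for the hitting distribution of this hyperplane, which is absolutely continuous. So $S_\xi$ has positive $(d-1)$-dimensional Lebesgue measure. By Fubini's theorem, some line parallel to the second axis meets $S_\xi$ in a set of positive length, hence in $\fc$ points. Each $\gamma_\eta$ with $\eta\leq\xi$ meets that line in at most two points. We can therefore choose $b_{y_\xi}\in\cW_0\setminus L_\xi$ so that $z_\xi\notin\bigcup_{\eta\leq\xi}\gamma_\eta$.

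The resulting set $Z=\{z_\xi:\xi<\fc\}$ is disjoint from every $\gamma_\xi$, which gives (a). No $L_\xi$ contains all the paths $b_y$, which gives (b).
\end{proof}

\begin{remark}
Property (iii) shows that Meyer's original hypotheses are strictly stronger than those of Getoor and Sharpe, in every model of ZFC. Property (ii) shows that the space of all right continuous paths may be too large to carry the right process. The contrary statement in \cite[Appendix~A]{LR23}, which we have not used, becomes correct when $\Omega$ is replaced by $\Omega_0$, by Theorem~\ref{THM-CRIT}. Finally, $P^Z_tf=Q_tf$ almost everywhere, so all semigroups in this section are symmetric and have the classical Dirichlet form.
\end{remark}

\appendix

\section{Conventions on Markov processes}\label{APPA}

\subsection{State spaces and realizations}
We follow \cite{Sh88}. A \emph{Radon} (resp.\ \emph{Lusin}) space $E$ is a universally measurable (resp.\ Borel) subset of a compact metric space $\hat E$. Its Borel and universally measurable $\sigma$-algebras are $\cE$ and $\cE^u$. The prefix $b$ denotes bounded measurable functions, $C_d(E)$ is the space of restrictions to $E$ of continuous functions on $\hat E$, and $\bQ^+$ is the set of non-negative rationals. Sub-Markov semigroups are covered by adjoining an isolated cemetery point.

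A \emph{realization} of a normal Markov transition function $(P_t)$ on $(E,\cE^u)$ consists of a right continuous $E$-valued process, shift operators and laws $\bP^x$. Under $\bP^x$ the process starts at $x$ and has the simple Markov property with respect to $(P_t)$. Hypothesis (HD1) says that a realization exists. The \emph{canonical} realization is then the coordinate process on the space $\Omega$ of all right continuous paths in $E$. The $\sigma$-algebras $\cF^0$ and $\cF^u$ are generated by Borel and by universally measurable functions of the variables $X_t$, respectively, and $\cF^0_t$ and $\cF^u_t$ are the corresponding filtrations.

\begin{itemize}
\item[(A1)] By right continuity, $\cF^0$ is generated by $(X_q)_{q\in\bQ^+}$. For every initial law $\mu$, the $\sigma$-algebra $\cF^u$ lies in the $\bP^\mu$-completion of $\cF^0$. Hence the two define the same inner and outer measures.
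\end{itemize}

\subsection{Right semigroups}
The resolvent is $U^\alpha=\int_0^\infty e^{-\alpha t}P_t\,dt$. A universally measurable function $h\geq0$ is \emph{$\alpha$-excessive} if $e^{-\alpha t}P_th\uparrow h$ as $t\downarrow0$. A realization satisfies (HD2) if $t\mapsto h(X_t)$ is $\bP^\mu$-a.s.\ right continuous for all $\mu$, all $\alpha>0$ and all $\alpha$-excessive $h$.

\begin{itemize}
\item[(A2)] A realization satisfying (HD2), taken with its augmented natural filtration, is a right process \cite[\S\S7--8]{Sh88}. Thus $(P_t)$ is a \emph{right semigroup} exactly when some realization satisfies (HD2).
\end{itemize}

A function $h$ is \emph{nearly Borel} for a realization if for each $\mu$ there are Borel functions $h'\leq h\leq h''$ such that $h'(X_t)$ and $h''(X_t)$ are $\bP^\mu$-indistinguishable.

\subsection{Two results from the general theory of processes}
\begin{itemize}
\item[(A3)] Under the usual conditions, right continuous adapted processes are optional. Every non-evanescent optional set contains the graph of a stopping time that is finite with positive probability \cite[Chapter~IV]{DM78}.
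\item[(A4)] The limit of a uniformly bounded increasing sequence of a.s.\ right continuous non-negative supermartingales is a.s.\ right continuous \cite[VI.18]{DM82}. The usual conditions are no restriction here, since such supermartingales remain supermartingales for the usual augmentation.
\end{itemize}

\section{Small sets of reals}\label{APPB}

A subset of a Polish space is \emph{universally null} if it is null for every finite diffuse Borel measure. Such a set is universally measurable, and its Borel subsets are countable. The least cardinality of a set of reals that is not Lebesgue null is denoted by $\non$. Martin's axiom implies $\non=\cov=\fc$; see \cite{BJ95}. Analytic and coanalytic sets are universally measurable \cite{Ke95}.

\begin{itemize}
\item[(B1)] By the isomorphism theorem for measures \cite[17.41]{Ke95}, the cardinals $\cov$ and $\non$ are the same for all diffuse Borel probability measures on standard Borel spaces. Consequently, for any Borel probability measure on a Polish space, a Borel set of positive measure is not covered by fewer than $\cov$ null sets. (This is trivial if the set contains an atom.)
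\item[(B2)] The \emph{random real model} is obtained from a model of CH by forcing with the measure algebra of $\{0,1\}^{\omega_2}$. In it, every universally measurable subset of a Polish space is a union of $\aleph_1$ Borel sets, and $\cov=\aleph_2$ \cite[\S2]{LNS10}.
\item[(B3)] There is a universally null set of reals of cardinality $\non$ (Grzegorek \cite{Gr80}).
\item[(B4)] Let $m$ be a diffuse Borel probability measure on a standard Borel space, and let $R$ be an $m\otimes m$-null set. Then there is a set $F$ of cardinality $\fc$ such that $(u,v)\notin R$ for all distinct $u,v\in F$ (Mycielski \cite{My67}).
\item[(B5)] Every set in the $\sigma$-algebra generated by the analytic sets is $\boldsymbol\Sigma^1_2$. Every $\boldsymbol\Sigma^1_2$ set is a union of $\aleph_1$ Borel sets (Sierpi\'nski; see \cite[\S38]{Ke95}).
\item[(B6)] Under the axiom of constructibility, there is a coanalytic set $C_1\subset2^{\bN}$ without perfect subsets such that every element of $2^{\bN}$ is recursive in some member of $C_1$ \cite{Ke75}. The set $C_1\times\bN$ is coanalytic and has no perfect subset, so it is universally null. It is mapped onto $2^{\bN}$ by the Borel map sending $(z,k)$ to the binary sequence computed by program $k$ with oracle $z$, or to the zero sequence if there is none.
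\end{itemize}

\end{document}
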